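\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\gotg}{{\mathfrak g}}
\newcommand{\Min}{{\mathsf O}}
\newcommand{\git}{/\!\!/}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\SL}{SL}
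\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{Self-dual sheaves with mildly singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a projective irreducible symplectic variety of dimension $10$ which has isolated $\QQ$-factorial singularities and is not an orbifold. Some of its singular points are cones over the orthogonal Grassmannian $\OGr(2,8)$. It is the first member of a series, indexed by del Pezzo surfaces of degree $d\ge 5$, of irreducible symplectic varieties of dimension $2d$ which have $b_2\ge d+14$ and are smooth in codimension $9$. A second series has dimension $e(e+3)$ for every $e\ge 3$, $b_2\ge 23$, and singular locus of codimension $4e-2$. None of these varieties has a symplectic resolution. They parametrize self-dual sheaves on a $K3$ double cover whose support contains the ramification curve.
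\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and motivation}
One of the main reasons for studying moduli of sheaves in hyperk\"ahler (HK) geometry is the hope of meeting new compact symplectic varieties. In~\cite{og-many} O'Grady found moduli spaces of modular bundles of arbitrarily large dimension on fourfolds of type $K3^{[2]}$. Their geometry turned out to be familiar: the normalized components described in~\cite{og-proj} are of type $K3^{[a^2+1]}$, and Bottini's moduli space~\cite{bottini} is of type OG10. Whether a new deformation type can arise in this way is asked in~\cite[Subsect.~1.2]{og-proj}.

If singularities are allowed, there are many more examples. They include moduli spaces with non primitive Mukai vector~\cite{kls,pr}, terminalizations of finite quotients (see~\cite{bgmm}), compactified intermediate Jacobians~\cite{lly}, and relative Prym varieties~\cite{mt,asf,matteini,bcgpsv}. The natural class to consider is that of $\QQ$-factorial terminal varieties, whose singularities can be neither resolved symplectically nor deformed away. In this class, the varieties closest to HK manifolds are those with finitely many singular points. All such examples that we know of in the literature are orbifolds. Locally there are other possibilities, namely closures of minimal nilpotent orbits~\cite{beauville}. We show that the one of type $D_4$ occurs.

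The construction is a change of component in the definition of relative Prym varieties. Let $\pi\colon S\to Y$ be a $K3$ double cover with ramification curve $R$. Markushevich and Tikhomirov~\cite{mt}, and after them~\cite{asf,matteini,bcgpsv}, consider self-dual sheaves supported on curves $\pi^{*}C$. We consider self-dual sheaves supported on $R+\pi^{*}C$. The extra component reverses the sign of the self-duality, and most of the ways in which a sheaf might split become impossible.

The model for this is Hitchin's description of odd orthogonal Higgs bundles~\cite{hitchin}, whose spectral curves contain the zero section. The parallel between the usual Prym fibrations and symplectic Higgs bundles is due to Sawon and Shen~\cite{ss}. Our dimension formula is analogous to the one for self-dual quiver representations in~\cite{young}, and our local model is a symplectic reduction which goes back to Kraft and Procesi~\cite{kp}.

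We fall short of a new \emph{smooth} HK manifold, and we do not answer O'Grady's question. The relation between our varieties and modular sheaves is described in Remark~\ref{rmk:modular}.

\subsection{Main results}
We work over $\CC$. A \emph{symplectic variety} is a normal variety whose smooth locus carries a symplectic form $\sigma$ which extends to a regular form on a resolution. A projective symplectic variety is \emph{irreducible} if, on each finite quasi-\'etale cover, the algebra of reflexive holomorphic forms is generated by the pull-back of $\sigma$. For $m\ge 7$ give $\CC^m$ a non degenerate quadratic form and let
\begin{equation}
\Min_m:=\{u_1\wedge u_2\in{\textstyle\bigwedge^2}\CC^m \mid \text{$u_1,u_2$ span an isotropic subspace}\}.
\end{equation}
This is the affine cone over $\OGr(2,m)$, i.e.~the closure of the minimal nilpotent orbit of $\mathfrak{so}_m$. It is normal of dimension $2m-6$, and its only singular point is the vertex.

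\begin{thm}\label{thm:ten}
There exists a projective irreducible symplectic variety $Z$ of dimension $10$ such that the following hold:
\begin{enumerate}
\item The singular locus of $Z$ is finite. Each singular point is analytically isomorphic to $(\Min_8,0)$ or to $(\CC^{10}/\pm1,0)$, and the first type occurs.
\item $Z$ is $\QQ$-factorial and terminal, and $b_2(Z)\ge 19$.
\item $Z$ has no symplectic resolution. No small deformation and no quasi-\'etale cover of $Z$ is an orbifold.
\end{enumerate}
\end{thm}

The tenfold belongs to the first of the two series below.

\begin{thm}\label{thm:series}
Let $(Y,D)$ be one of the following couples:
\begin{enumerate}
\item[(a)] $Y$ is a del Pezzo surface of degree $d\ge 5$, and $D=-K_Y$.
\item[(b)] $Y=\PP^2$, and $D$ has degree $e\ge 3$.
\end{enumerate}
There exists a projective irreducible symplectic variety $Z$ with terminal singularities, with a surjective map to the linear system $|D|$ whose Stein factorization is a Lagrangian fibration, and with the following invariants:
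\[
\begin{array}{c|c|c|c|c}
 & \dim Z & \operatorname{codim}\operatorname{Sing} Z & b_2(Z) & m\\ \hline
\mathrm{(a)} & 2d & 10 & \ge d+14 & 8\\
\mathrm{(b)} & e(e+3) & 4e-2 & \ge 23 & 2e+2
\end{array}
\]
At some point, $Z$ is analytically isomorphic to the product of $(\Min_m,0)$ and a smooth germ. Moreover $Z$ has no symplectic resolution.
\end{thm}

The proof runs as follows. In Section~\ref{sec:symm} we divide stable self-dual sheaves with first Chern class $\pi^{*}C$ into symmetric and antisymmetric ones. We show that they depend on $C\cdot(C+K_Y)$ and $C\cdot(C-K_Y)$ moduli respectively. In particular a stable symmetric sheaf cannot have a class of small degree. Section~\ref{sec:examples} contains examples of both signs. In Section~\ref{sec:local} we describe the moduli space near the two kinds of polystable sheaves that concern us, and in Section~\ref{sec:boundary} we bound the dimension of the non stable locus. Section~\ref{sec:main} completes the proofs. Irreducibility comes from the decomposition theorem for singular varieties with trivial canonical class, together with a monodromy statement proved in Appendix~\ref{sec:prym}.

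\section{Symmetric sheaves}\label{sec:symm}
\subsection{A duality on $K3$ double covers}\label{subsec:duality}
Let $Y$ be a del Pezzo surface of degree $d\ge 5$, and let $K:=K_Y$. Let $\pi\colon S\to Y$ be the double cover branched over a very general curve $B\in|-2K|$. We denote by $\iota$ the covering involution and by $R\subset S$ the ramification curve. Thus $S$ is a $K3$ surface, $\iota$ is antisymplectic, and $R\in|\pi^{*}(-K)|$ is smooth, connected and ample.

As $B$ varies, these surfaces fill a complete family of $K3$ surfaces with antisymplectic involution, see~\cite{an}. Hence $\iota$ acts trivially on $\Pic(S)$. Since $R$ is connected, every line bundle has a linearization which is trivial along $R$, and so it descends to $Y$. Therefore
\begin{equation}\label{pic}
\Pic(S)=\pi^{*}\Pic(Y).
\end{equation}
In particular the rational transcendental lattice $T(S)$ has rank $d+12$. Let $C\in\Pic(Y)$. Since $\pi_{*}\cO_S=\cO_Y\oplus\cO_Y(K)$, the fixed locus of $\iota$ on $|\pi^{*}C|$ is
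\begin{equation}\label{twospaces}
|\pi^{*}C|^{\iota}=\pi^{*}|C|\ \sqcup\ \bigl(R+\pi^{*}|C+K|\bigr).
\end{equation}

Let $M(C)$ be the projective moduli space of semistable pure one-dimensional sheaves $\cF$ on $S$ with $c_1(\cF)=\pi^{*}C$ and $\chi(\cF)=0$. By Mukai's theorem, the stable locus $M^s(C)$ is empty or smooth of dimension $2C^2+2$. It carries the symplectic form
\begin{equation}
\sigma(a,b)=\tr(ab),\qquad a,b\in\Ext^1(\cF,\cF),
\end{equation}
see~\cite[Ch.~10]{hl}. The \emph{support} of $\cF$ always means its Fitting support, an element of $|\pi^{*}C|$.

For a pure one-dimensional sheaf $\cF$, with derived dual $\cF^{\vee}$, let
\begin{equation}
\cF^{\dagger}:=\iota^{*}\mathcal{E}xt^1(\cF,\cO_S)=\iota^{*}\cF^{\vee}[1].
\end{equation}
This is an exact contravariant involution. It preserves $c_1$ and changes the sign of $\chi$. It also works in flat families, because these have two-term locally free resolutions which remain exact on fibers. Hence it defines a regular involution of $M(C)$.

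A \emph{form} on $\cF$ is an isomorphism $\varphi\colon\cF\to\cF^{\dagger}$. Its transpose is $\varphi^t:=\varphi^{\dagger}\circ\eta$, where $\eta\colon\cF\to\cF^{\dagger\dagger}$ is the biduality isomorphism. We are free to replace $\eta$ by $-\eta$, and we fix the sign as follows. On an invariant open set where $\cF$ is a line bundle on $R$, transposition is an $\cO_R$-linear involution of the line bundle $\mathcal{H}om(\cF,\cF^{\dagger})$. It is therefore multiplication by a sign, which does not depend on $\cF$. \emph{We choose $\eta$ so that this sign is $+1$.}

\begin{dfn}
A sheaf is \emph{symmetric} if it has a form with $\varphi^t=\varphi$, and \emph{antisymmetric} if it has a form with $\varphi^t=-\varphi$. We let $M^{+}(C),M^{-}(C)\subset M^s(C)$ be the loci of stable symmetric and stable antisymmetric sheaves.
\end{dfn}

A form on a stable sheaf is unique up to a scalar, and its sign is locally constant in families. Thus the fixed locus of $\dagger$ on $M^s(C)$ is the disjoint union of the closed subsets $M^{+}(C)$ and $M^{-}(C)$.

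\subsection{The dimension formula}
\begin{prp}\label{prp:dim}
Each of $M^{\pm}(C)$ is a smooth symplectic subvariety of $M^s(C)$. If it is non empty, it has pure dimension
\begin{equation}\label{dimform}
\dim M^{\pm}(C)=C\cdot(C\pm K).
\end{equation}
\end{prp}

We first introduce notation which applies to any sheaf $\cF$ with a form such that $\varphi^t=\epsilon\varphi$, where $\epsilon=\pm1$. The adjoint $a^{*}:=\varphi^{-1}a^{\dagger}\varphi$ is an involution of $\Ext^{\bullet}(\cF,\cF)$, and $(ab)^{*}=(-1)^{|a||b|}b^{*}a^{*}$. The action of $\dagger$ on infinitesimal automorphisms, first order deformations and obstructions is $a\mapsto -a^{*}$. Let
\begin{equation}\label{gi}
\gotg^i:=\{a\in\Ext^i(\cF,\cF)\mid a^{*}=-a\}.
\end{equation}
The trace $\Ext^2(\cF,\cF)\to H^2(\cO_S)$ is unchanged by derived duality. Each of $[1]$ and $\iota^{*}$ changes its sign. Hence $\tr(a^{*})=\tr(a)$, and $*$ preserves the Serre duality pairing. It follows that
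\begin{equation}\label{serre}
\gotg^2\cong(\gotg^0)^{\vee},\qquad \text{$\sigma$ is non degenerate on $\gotg^1$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prp:dim}]
The fixed locus of an involution of a smooth variety is smooth. Its tangent space at $[\cF]$ is $\gotg^1$, so it is symplectic by~\eqref{serre}. Since $\cF$ is simple, $\gotg^0=\gotg^2=0$. Therefore
\begin{equation}\label{halftrace}
\dim\gotg^1=\frac{\Lambda-\chi(\cF,\cF)}{2}=C^2+\frac{\Lambda}{2},\qquad
\Lambda:=\sum_i(-1)^i\tr\bigl({*}\mid\Ext^i(\cF,\cF)\bigr).
\end{equation}
The map $a\mapsto a\varphi^{-1}$ identifies $R\Hom(\cF,\cF)$ with
\[
R\Hom(\cF^{\dagger},\cF)=R\Gamma(S,\iota^{*}\cF\otimes^{L}\cF)[-1],
\]
and it takes $*$ to $\epsilon$ times transposition. Up to a sign independent of $\cF$, transposition is the action of $\iota$ for the linearization of $\iota^{*}\cF\otimes^{L}\cF$ which exchanges the factors.

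We compute the trace of this action by the holomorphic Lefschetz formula. Let $\xi\in K_0(R)$ be the derived restriction of $\cF$. It has rank $0$ and degree $\pi^{*}C\cdot R=-2K\cdot C$. Along $R$, the invariant part of the complex minus its anti-invariant part is $\Sym^2\xi-\bigwedge^2\xi=\psi^2\xi$, which has rank $0$ and degree $2\deg\xi$. Hence the trace is
\[
\int_R\frac{\ch(\psi^2\xi)\Td(R)}{1+e^{-c_1(N_{R/S})}}=\deg\xi=-2K\cdot C.
\]
By~\eqref{halftrace}, $\dim\gotg^1=C^2+s\epsilon K\cdot C$, where $s=\pm1$ does not depend on $\cF$ or $C$.

To find $s$, take a theta characteristic of $R$. It is stable and symmetric, with $C=-K$. By~\eqref{twospaces}, $R$ is an isolated point of $|R|^{\iota}$, and $R$ has finitely many theta characteristics. Thus we have an isolated point of $M^{+}(-K)$. This gives $d-sd=0$, i.e.~$s=1$.
\end{proof}

\subsection{Polystable symmetric sheaves}
\begin{lmm}\label{lmm:poly}
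Let $\cF$ be a polystable symmetric sheaf with $\chi(\cF)=0$. Then
\begin{equation}\label{decomp}
\cF\cong\bigoplus_{i=1}^{p}\cP_i\oplus\bigoplus_{j=1}^{q}(\cU_j\oplus\cU_j^{\dagger}),
\end{equation}
where the $\cP_i$ are stable, symmetric and pairwise non isomorphic, and the $\cU_j$ are stable. The group $\Aut(\cF)$ acts transitively on the symmetric forms on $\cF$.
\end{lmm}
\begin{proof}
Write $\cF=\bigoplus_{\alpha}\cF_{\alpha}\otimes V_{\alpha}$, with the $\cF_{\alpha}$ stable and distinct. A symmetric form consists of the following data:
\begin{itemize}
\item a perfect pairing of $V_{\alpha}$ with $V_{\beta}$, whenever $\cF_{\beta}\cong\cF_{\alpha}^{\dagger}$ and $\alpha\ne\beta$;
\item a non degenerate symmetric form on $V_{\alpha}$, whenever $\cF_{\alpha}$ is symmetric;
\item a symplectic form on $V_{\alpha}$, whenever $\cF_{\alpha}$ is antisymmetric.
\end{itemize}
Both statements follow from the classification of such forms over $\CC$.
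\end{proof}

\subsection{Two-forms and supports}
The following standard fact is recorded for later use.
\begin{lmm}\label{lmm:twoform}
Let $V\subset M^s(C)$ be a smooth connected locally closed subvariety, and let $\overline V$ be a smooth projective compactification. Then $\sigma_{|V}$ extends to a holomorphic form on $\overline V$ which spans the image of $H^{2,0}(S)$ under a morphism of Hodge structures $T(S)\to H^2(\overline V;\QQ)$. If all sheaves parametrized by $V$ have the same support, then $\sigma_{|V}=0$.
\end{lmm}
\begin{proof}
Take a quasi-universal family on $S\times V$, see~\cite[Sect.~4.6]{hl}. Extend it to a coherent sheaf on $S\times\overline V$, supported on the closure of its support. The class $\ch_2$ of this sheaf defines a morphism of Hodge structures $T(S)\to H^2(\overline V;\QQ)$. By the description of $\sigma$ through the Atiyah class~\cite[Sect.~10.3]{hl}, the image of a symplectic form $\sigma_S$ on $S$ restricts to $c\,\sigma_{|V}$, with $c\ne0$.

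If the support is a fixed curve $A$, then $\ch_2$ is represented by a cycle supported on $A\times\overline V$. The pull-back of $\sigma_S$ to each component of this cycle vanishes. Hence the image of $\sigma_S$ is zero.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Stable sheaves of both signs}
\begin{lmm}\label{lmm:plus}
Let $C_0\subset Y$ be a smooth curve, possibly disconnected or empty, which is transverse to $B$. There is a stable symmetric sheaf with support $A:=R+\pi^{*}C_0$.
\end{lmm}
\begin{proof}
The curve $A$ is connected and nodal. Its components are $\iota$-invariant, and its nodes are fixed by $\iota$. Let $\widetilde C_0:=\pi^{-1}(C_0)$.

We have $\cO_S(A)=\pi^{*}\cO_Y(C_0-K)$, and the norm map $\Pic(\widetilde C_0)\to\Pic(C_0)$ is surjective. Hence there is a line bundle $\cL_1$ on $\widetilde C_0$ with $\cL_1\otimes\iota^{*}\cL_1\cong\cO_{\widetilde C_0}(A)$. Since $A\cdot R$ is even, there is a line bundle $\cL_2$ on $R$ with $\cL_2^{\otimes2}\cong\cO_R(A)$. At a node $x$, these isomorphisms give non zero quadratic maps from the fibers of $\cL_1$ and $\cL_2$ to the fiber of $\cO_S(A)$. Glue the two fibers by an isometry, at every node. The result is a line bundle $\cL$ on $A$ with $\cL\otimes\iota^{*}\cL\cong\cO_A(A)$, i.e.~$\cL\cong\cL^{\dagger}$.

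Let $A=A'+A''$ with $A',A''$ non zero and effective. Then $\deg\cL_{|A'}=A\cdot A'/2$. The largest subsheaf of $\cL$ supported on $A'$ therefore has Euler characteristic
\[
\frac{A\cdot A'}{2}-A'\cdot A''-\frac{A'\cdot A'}{2}=-\frac{A'\cdot A''}{2}<0.
\]
Thus $\cL$ is stable. The sign of its form can be read at a general point of $R$, where it is $+1$ by our choice of $\eta$.
\end{proof}

\begin{lmm}\label{lmm:minus}
Let $\Gamma\subset Y$ be a smooth rational curve transverse to $B$. Let $\cE$ be a line bundle on $\pi^{-1}(\Gamma)$ with $\chi(\cE)=0$. Then $\cE$ is stable and antisymmetric, and $M^{-}(\Gamma)$ contains a neighborhood of $[\cE]$ in $M(\Gamma)$.
\end{lmm}
\begin{proof}
The curve $\pi^{-1}(\Gamma)$ is smooth and connected, so $\cE$ is stable. Both $\cE\otimes\iota^{*}\cE$ and the canonical bundle of this curve are pulled back from $\Gamma\cong\PP^1$, and they have the same degree. Hence $\cE\cong\cE^{\dagger}$.

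Since $|\Gamma+K|$ is empty, $|\pi^{*}\Gamma|=\pi^{*}|\Gamma|$. The same argument therefore applies to all sheaves near $\cE$. Lastly, $M^{+}(\Gamma)$ is empty by~\eqref{dimform}, because $\Gamma\cdot(\Gamma+K)=-2$.
\end{proof}

\subsection{A polystable sheaf}
\begin{expl}\label{expl:special}
Let $(Y,D)$ be as in Theorem~\ref{thm:series}. There is a linear equivalence $D\sim C_0+2\Gamma$ with $\Gamma$ smooth rational and $C_0$ smooth or empty. Indeed:
\begin{itemize}
\item In Case~(a), if $Y$ is the blow up of $\PP^2$ at $p_1,\ldots,p_s$ with $0\le s\le4$, let $\Gamma$ be the strict transform of a general line through the $p_i$ with $i\le 2$. Let $C_0$ be the disjoint union of the exceptional curves over those points and the strict transform of a general line through the remaining points.
\item In Case~(a), if $Y=\PP^1\times\PP^1$, let $\Gamma$ have type $(1,1)$, and let $C_0$ be empty.
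\item In Case~(b), let $\Gamma$ be a line, and let $C_0$ have degree $e-2$.
\end{itemize}
Since $B$ is very general, we may assume that it is transverse to $\Gamma$, to $C_0$, and to all $(-1)$-curves of $Y$. Let $\cP$ and $\cE$ be given by Lemmas~\ref{lmm:plus} and~\ref{lmm:minus}, and let
\begin{equation}
\cF_0:=\cP\oplus\cE^{\oplus2}.
\end{equation}
Then $\cF_0$ is polystable and symmetric, and its support belongs to $R+\pi^{*}|D|$. The sheaves $\cE$ and $\cP$ are stable of the same slope and not isomorphic. Hence
\begin{equation}\label{valueofm}
\ext^1(\cE,\cP)=2\Gamma\cdot(D-K-2\Gamma)=
\begin{cases}
8 & \text{in Case (a),}\\
2e+2 & \text{in Case (b).}
\end{cases}
\end{equation}
In Case~(a) we have used $\Gamma\cdot(\Gamma+K)=-2$.
\end{expl}

\begin{rmk}\label{rmk:modular}
Let $Y=\PP^2$ and let $L$ be a line. Then $X:=M(L)$ is a HK fourfold of type $K3^{[2]}$. Suppose that $[\cF]\in M(kL)$ has no Jordan-H\"older factor parametrized by $X$. The spaces $\Ext^1(\cE,\cF)$, for $[\cE]\in X$, form a twisted vector bundle of rank $2k$ on $X$. By Grothendieck-Riemann-Roch, its discriminant is $k^2$ times that of Markman's rank $2$ sheaf~\cite{markman}, and so it is a multiple of $c_2(X)$. Thus the stable loci of the varieties of Case~(b) carry families of twisted modular bundles on $X$. We do not use this, and we make no claim about stability of these bundles.
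\end{rmk}

\section{Local structure}\label{sec:local}
\subsection{Main result}
Let $W(C)$ be the closure of $M^{+}(C)$ in $M(C)$, with the reduced structure. Let $\widetilde W(C)$ be its normalization.

\begin{prp}\label{prp:local}
Let $\cF$ be a polystable sheaf with $[\cF]\in M(C)$.
\begin{enumerate}
\item If $[\cF]\in W(C)$, then $\cF$ is symmetric.
\item Suppose that $\cF=\cP\oplus\cP'$, with $\cP,\cP'$ stable, symmetric and not isomorphic, and that $m:=\ext^1(\cP',\cP)\ge2$. Then exactly one point of $\widetilde W(C)$ lies over $[\cF]$. The germ at that point is the product of $(\CC^m/\pm1,0)$ and a smooth germ.
\item Suppose that $\cF=\cP\oplus\cE^{\oplus2}$, with $\cP$ stable and symmetric and $\cE$ as in Lemma~\ref{lmm:minus}, and that $m:=\ext^1(\cE,\cP)\ge7$. Then exactly one point of $\widetilde W(C)$ lies over $[\cF]$. The germ at that point is the product of $(\Min_m,0)$ and a smooth germ.
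\end{enumerate}
\end{prp}

\subsection{Equivariant slices}\label{subsec:slices}
Assume that $\cF\cong\cF^{\dagger}$, as is the case in all three items. Let $G:=\Aut(\cF)$. The duality and $\eta$ define an action of $\ZZ/2$ on the stack of semistable sheaves. The stabilizer of $\cF$ in the quotient stack is a reductive group $\widetilde G$, which contains $G$ with index $2$. The elements of $\widetilde G\setminus G$ are the forms on $\cF$, and the square of a form $\varphi$ is $(\varphi^t)^{-1}\varphi$. Thus the symmetric forms are the involutions in $\widetilde G\setminus G$. The centralizer $G^{\varphi}\subset G$ of a symmetric form is its isometry group.

Apply the slice theorem~\cite[Thm.~4.12]{ahr} to the quotient stack. After \'etale localization, we get an affine $\widetilde G$-scheme $U$ with a fixed point $0$ such that $[U/G]$ is the pull-back of the stack of semistable sheaves by an \'etale map
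\[
(U\git G,0)\lra(M(C),[\cF]).
\]
This presentation is compatible with the duality. In particular, stable sheaves correspond to closed $G$-orbits whose stabilizer consists of scalars.

By reductivity there is an equivariant map $U\to T_0U=\Ext^1(\cF,\cF)$ whose differential at $0$ is the identity. It identifies the completion of $U$ with the zero scheme of an equivariant formal Kuranishi map
\begin{equation}\label{kuranishi}
\kappa\colon\Ext^1(\cF,\cF)\lra\Ext^2(\cF,\cF),\qquad \kappa(a)=a^2+\text{terms of higher order}.
\end{equation}

\begin{lmm}\label{lmm:slice}
If some point of $U$ represents a stable symmetric sheaf, then $\cF$ is symmetric. Suppose that $\varphi$ is a symmetric form on $\cF$. Then the following hold:
\begin{enumerate}
\item The map $U^{\varphi}\git G^{\varphi}\to U\git G$ is finite, and only the origin lies over the origin.
\item A point of $U^{\varphi}$ has closed $G^{\varphi}$-orbit if and only if it has closed $G$-orbit.
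\item Each stable symmetric point of $U\git G$ has exactly one preimage in $U^{\varphi}\git G^{\varphi}$. Other stable points have none.
\end{enumerate}
\end{lmm}
\begin{proof}
If $x\in U$ represents a stable symmetric sheaf, its stabilizer contains an involution of $\widetilde G\setminus G$. This involution is a symmetric form on $\cF$.

Luna's theorem~\cite{luna} says the following for a reductive subgroup $H\subset\widetilde G$ with normalizer $N$. The map $U^H\git N\to U\git\widetilde G$ is finite, and a point of $U^H$ has closed $N$-orbit if and only if it has closed $\widetilde G$-orbit. For $H=\langle\varphi\rangle$ we have $N=G^{\varphi}\times H$. This gives Items~(1) and~(2).

By Lemma~\ref{lmm:poly}, all symmetric forms on $\cF$ are $G$-conjugate. Hence a stable orbit meets $U^{\varphi}$ if and only if it represents a symmetric sheaf. Suppose that $x$ and $gx$ are stable points of $U^{\varphi}$, with $g\in G$. Then $\varphi$ and $g^{-1}\varphi g$ both fix $x$, so they differ by a scalar. Conjugation by a scalar $\lambda$ multiplies a form by $\lambda^{\pm2}$. Thus we may rescale $g$ so that $g\in G^{\varphi}$. This proves Item~(3).
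\end{proof}

\subsection{Proof of Proposition~\ref{prp:local}}
Item~(1) follows from the first statement of Lemma~\ref{lmm:slice}. For the other two items, fix a symmetric form $\varphi$. The completion of $U^{\varphi}$ is the zero scheme of the restriction $\kappa\colon\gotg^1\to\gotg^2$, with notation as in~\eqref{gi}.

We will show that the reduced germ of $U^{\varphi}\git G^{\varphi}$ at the origin is the asserted one, and that its general point is stable. Since the asserted germs are normal, Lemma~\ref{lmm:slice} then identifies this germ with the normalization of $W(C)$ at $[\cF]$. It suffices to compute completions, by Artin approximation.

\smallskip\noindent
(2): Here $G^{\varphi}=\{\pm1\}^2$, so $\gotg^2=0$ by~\eqref{serre}. We have $\gotg^1=T\oplus\Ext^1(\cP',\cP)$, where $G^{\varphi}$ acts trivially on $T$ and by $\pm1$ on the second summand. This gives the germ. A point with non zero second component has closed $G$-orbit by Lemma~\ref{lmm:slice}, and its stabilizer in $G=(\CC^{*})^2$ consists of scalars. Hence it is stable.

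\smallskip\noindent
(3): Write $\cF=\cP\oplus(\cE\otimes\CC^2)$. Then $G=\CC^{*}\times\GL_2$ and $G^{\varphi}=\{\pm1\}\times\SL_2$. By Lemma~\ref{lmm:minus}, $a^{*}=-a$ for all $a\in\Ext^1(\cE,\cE)$. The self-adjoint endomorphisms of the symplectic plane $\CC^2$ are the scalars. Hence the intersection of $\gotg^1$ with $\Ext^1(\cE,\cE)\otimes\End(\CC^2)$ is a trivial representation. Thus
\[
\gotg^1=T\oplus(\CC^m\otimes\CC^2),\qquad \gotg^2=\Sym^2\CC^2,
\]
where $T$ is a trivial representation and $\CC^m=\Ext^1(\cE,\cP)$. The factor $\{\pm1\}$ acts as the center of $\SL_2$, so it may be ignored.

The restriction of $\sigma$ to $\CC^m\otimes\CC^2$ is symplectic and $\SL_2$-invariant. It is therefore the product of the symplectic form of $\CC^2$ and a non degenerate symmetric form on $\CC^m$. Choose an orthonormal basis of $\CC^m$, and write an element of $\CC^m\otimes\CC^2$ as $x=(x_1,\ldots,x_m)$ with $x_i\in\CC^2$. For $\xi\in\gotg^0$ and $a\in\gotg^1$ we have $2\tr(\xi a^2)=\sigma([\xi,a],a)$. So the quadratic part of $\kappa$ is the moment map, which is $\sum_i x_i^2\in\Sym^2\CC^2$ up to a non zero factor.

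The higher order terms can be removed. By the first fundamental theorem for $\SL_2$, the covariants with values in $\Sym^2\CC^2$ are generated over the invariants by the products $x_ix_j$. After rescaling we may therefore write
\[
\kappa=\sum_{i,j}Q_{ij}\,x_ix_j,
\]
where $Q$ is a symmetric matrix of invariant power series on $\gotg^1$ and $Q(0)$ is the identity. Let $\sqrt Q$ be given by the binomial series. Then $y:=\sqrt Q\,x$ is an equivariant change of coordinates, and $\kappa=\sum_i y_i^2$.

View $y$ as a couple of vectors $u_1,u_2\in\CC^m$. The equation $\sum_i y_i^2=0$ says that $u_1,u_2$ span an isotropic subspace. The $\SL_2$-invariants are generated by the coordinates of $u_1\wedge u_2$. Hence the reduced quotient is the germ of $T\times\Min_m$.

Finally consider the open subset of $U^{\varphi}$ where $x$ has rank $2$. It is defined by the non vanishing of invariants, and by the above computation its image is dense in the germ of the quotient. The group $\SL_2$ acts freely on it, so its orbits are closed. By Lemma~\ref{lmm:slice}, the corresponding $G$-orbits are closed. The stabilizer in $G$ of a rank $2$ element of $\Ext^1(\cE\otimes\CC^2,\cP)$ consists of scalars. Hence these points are stable.
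\qed

\section{The non stable locus}\label{sec:boundary}
\subsection{Main result}
From now on, $(Y,D)$ is as in Theorem~\ref{thm:series}. Let
\begin{equation}
N:=\dim|D|=\frac{D\cdot(D-K)}{2}.
\end{equation}
Let $W_D\subset W(D-K)$ be the set of sheaves whose support belongs to $R+\pi^{*}|D|$. It is open and closed by~\eqref{twospaces}. It has pure dimension $2N$ by Proposition~\ref{prp:dim}.

\begin{prp}\label{prp:boundary}
The non stable locus of $W_D$ has codimension at least $10$ in Case~(a), and at least $4e-2$ in Case~(b). In Case~(a) with $d=5$ it is finite, and each of its points is represented by one of the following sheaves:
\begin{enumerate}
\item $\cP\oplus\cP'$, where $[\cP],[\cP']$ are distinct points of $M^{+}(-K)$;
\item $\cP\oplus\cE^{\oplus2}$, where $\Gamma$ is a $(-1)$-curve, $\cE=\cO_{\pi^{-1}(\Gamma)}(-1)$ and $[\cP]\in M^{+}(-2K-2\Gamma)$.
\end{enumerate}
\end{prp}

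For $C\in\Pic(Y)$ let $\deg C:=-K\cdot C$.

\begin{lmm}\label{lmm:degree}
Suppose that $\deg C>0$ and $C\cdot(C+K)\ge0$. Then $\deg C\ge d$, with equality only if $C=-K$. Consequently, if $0<\deg C<d$ then $C^2\le\deg C-2$.
\end{lmm}
\begin{proof}
We have $h^2(C+K)=h^0(-C)=0$ and $\chi(C+K)=1+C\cdot(C+K)/2\ge1$. Hence $C+K$ is effective or zero, and the first statement follows from ampleness of $-K$. The second follows because $C\cdot(C+K)$ is even.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:boundary}}
Let $\cF$ be a polystable, non stable sheaf with $[\cF]\in W_D$. By Proposition~\ref{prp:local} and Lemma~\ref{lmm:poly}, it has a decomposition as in~\eqref{decomp}. The support of $\cF$ contains $R$ with odd multiplicity, while that of $\cU_j\oplus\cU_j^{\dagger}$ contains $R$ with even multiplicity. Hence $p\ge1$.

By~\eqref{pic} we may write $c_1(\cP_i)=\pi^{*}C_i$ and $c_1(\cU_j)=\pi^{*}G_j$. Then
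\begin{equation}\label{sumclasses}
\sum_i C_i+2\sum_j G_j=D-K.
\end{equation}
There are finitely many possibilities for these classes. For each choice, the sheaves $\cF$ are parametrized by $\prod_i M^{+}(C_i)\times\prod_j M^s(G_j)$, which has dimension
\begin{equation}\label{delta}
\delta:=\sum_i C_i\cdot(C_i+K)+\sum_j(2G_j^2+2).
\end{equation}
Each addend is the dimension of a non empty variety, so it is non negative. In particular $\deg C_i\ge d$ by Lemma~\ref{lmm:degree}.

\smallskip\noindent
\emph{Case (a).} The right hand side of~\eqref{sumclasses} is $-2K$, of degree $2d$. If $p\ge2$, then $p=2$, $q=0$ and $C_1=C_2=-K$. In this case $\delta=0\le 2d-10$.

Suppose that $p=1$, and hence $q\ge1$. Let $G:=\sum_jG_j$ and $g:=\deg G$. Then $g\le d/2$, so Lemma~\ref{lmm:degree} gives $G^2\le g-2$ and $G_j^2\le\deg G_j-2$. Since $C_1=-2K-2G$, we get
\begin{equation}\label{estimate}
\delta=2d-6g+4G^2+\sum_j(2G_j^2+2)\le(2d-2g-8)+(2g-2q)\le 2d-10.
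\end{equation}
This proves the bound.

Now let $d=5$. Then $\delta=0$ in all cases, so the non stable locus is finite. If $p=1$, all inequalities in~\eqref{estimate} are equalities and all addends in~\eqref{delta} vanish. Thus $q=1$, $G_1^2=-1$ and $\deg G_1=1$. So $G_1$ is the class of a $(-1)$-curve $\Gamma$. The only element of $|\pi^{*}\Gamma|$ is the smooth rational curve $\pi^{-1}(\Gamma)$. It follows that $\cU_1\cong\cU_1^{\dagger}\cong\cO_{\pi^{-1}(\Gamma)}(-1)$.

\smallskip\noindent
\emph{Case (b).} Let $k:=e+3$, so that $2N=k(k-3)$. Let $k_i\ge3$ and $l_j\ge1$ be the degrees of $C_i$ and $G_j$ as plane curves. If $q=0$, then $p\ge2$ and
\[
2N-\delta=2\sum_{i<i'}k_ik_{i'}\ge2k_1(k-k_1)\ge6e.
\]
Suppose that $q\ge1$, and let $l:=\sum_jl_j$. Then $1\le l\le e/2$. We have $\sum_j(2l_j^2+2)\le2l^2+2$ and $\sum_ik_i(k_i-3)\le(k-2l)(k-2l-3)$. Hence
\[
2N-\delta\ge(4e+6)l-6l^2-2.
\]
The right hand side is a concave function of $l$. Its value at $l=1$ is $4e-2$, and its value at $l=e/2$ is $e^2/2+3e-2\ge4e-2$.
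\qed

\section{The main results}\label{sec:main}
\subsection{The symplectic variety and its fibration}
Let $\cF_0$ be the sheaf of Example~\ref{expl:special}, and let $m$ be given by~\eqref{valueofm}. By Item~(3) of Proposition~\ref{prp:local}, exactly one point $z_0$ of $\widetilde W(D-K)$ lies over $[\cF_0]$.

\begin{dfn}
We let $Z$ be the connected component of $\widetilde W(D-K)$ which contains $z_0$, and we let $Z^s\subset Z$ be its stable locus. We let $f\colon Z\to|D|$ be the map which sends a sheaf with support $R+\pi^{*}C$ to $C$.
\end{dfn}

Thus $Z$ is a normal projective variety of dimension $2N$, and $Z^s$ is a connected component of $M^{+}(D-K)$. By Proposition~\ref{prp:boundary}, the complement of $Z^s$ has codimension at least $10$. The symplectic form of $Z^s$ therefore extends to a symplectic form on the smooth locus of $Z$. Since the singular locus has codimension at least $4$, the form extends to a resolution~\cite{flenner}, and the singularities are terminal~\cite{nam-note}. So $Z$ is a symplectic variety. In particular it has rational Gorenstein singularities and trivial canonical bundle~\cite{beauville}.

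For $C\in|D|$ smooth and transverse to $B$, let $\widetilde C:=\pi^{-1}(C)$. The variety $\Prym(\widetilde C/C)$ has dimension $g(\widetilde C)-g(C)=N$.

\begin{lmm}\label{lmm:fibers}
The map $f$ is surjective. For general $C\in|D|$, each irreducible component $V$ of $f^{-1}(C)$ is Lagrangian and has a dominant, generically finite rational map to $\Prym(\widetilde C/C)$.
\end{lmm}
\begin{proof}
By Lemma~\ref{lmm:twoform}, the fibers of $f_{|Z^s}$ are isotropic. Hence they have dimension at most $N$. Since $\dim|D|=N$, the map is surjective, and $V$ is Lagrangian.

Let $A:=R+\widetilde C$. The sheaves parametrized by a dense open subset of $V$ are direct images of line bundles $\cL$ on a fixed partial normalization $A'$ of the nodal curve $A$. Self-duality says that $\cL\otimes\iota^{*}\cL\cong\omega_{A'}$. So the restriction $\cL_{|\widetilde C}$ varies in a translate of $\Prym(\widetilde C/C)$.

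The kernel of $\Pic^0(A')\to\Pic^0(\widetilde C)$ is an extension of $\Pic^0(R)$ by a torus. The involution $\iota$ acts trivially on this kernel, because it acts trivially on $R$ and on the dual graph of $A'$. Two of our line bundles with the same restriction to $\widetilde C$ thus differ by an element of order at most $2$. Hence $\cL\mapsto\cL_{|\widetilde C}$ has finite fibers. It is dominant because the dimensions agree.
\end{proof}

\begin{prp}\label{prp:irred}
$Z$ is an irreducible symplectic variety.
\end{prp}
\begin{proof}
By the decomposition theorem~\cite[Thm.~1.5]{hp}, there is a quasi-\'etale cover $Z'\to Z$ with $Z'=Z_1\times\dots\times Z_r$. Here all factors have positive dimension, at most one is an abelian variety, and the others are irreducible symplectic or strict Calabi-Yau of dimension at least $3$. Only the abelian factor has reflexive one-forms. Hence the pull-back of $\sigma$ is a sum of symplectic forms on the factors, and there is no Calabi-Yau factor.

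The non abelian factors have $H^1(\cO)=0$. So the pull-back of $\cO_{|D|}(1)$ is an exterior tensor product of globally generated line bundles on the factors. It follows that the Stein factorization of $Z'\to|D|$ is a product of maps defined on the $Z_i$.

Let $C\in|D|$ be very general. A connected component of the fiber of $Z'$ over $C$ is a product $V_1\times\dots\times V_r$. It is Lagrangian, so $\dim V_i=\frac12\dim Z_i>0$ for each $i$. Each $V_i$ is a general fiber of a map from $Z_i$, so it has canonical singularities and trivial canonical bundle. By Kawamata's theorem~\cite{kawamata}, the Albanese map of a resolution of $V_i$ is surjective.

By Lemma~\ref{lmm:fibers}, $V_1\times\dots\times V_r$ dominates $\Prym(\widetilde C/C)$. Therefore the latter is a sum of abelian subvarieties of dimensions at most $\dim V_1,\ldots,\dim V_r$. It is simple of dimension $N$ by Proposition~\ref{prp:prym}, and this forces $r=1$.

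If $Z'$ were an abelian variety, the components of the fibers would be translates of one abelian subvariety. All very general Prym varieties would be isogenous to it, which contradicts Proposition~\ref{prp:prym}. Hence $Z'$ is irreducible symplectic. Every quasi-\'etale cover of $Z$ is dominated by a quasi-\'etale cover of $Z'$. Its reflexive forms are thus polynomials in $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:series}}
We have shown that $Z$ is irreducible symplectic and terminal, and that $f$ gives a Lagrangian fibration. Its dimension $2N$ is $2d$ in Case~(a) and $e(e+3)$ in Case~(b).

By Proposition~\ref{prp:local}, the germ $(Z,z_0)$ is the product of $(\Min_m,0)$ and a smooth germ. So the singular locus has codimension at most $2m-6$, which is $10$ in Case~(a) and $4e-2$ in Case~(b). Proposition~\ref{prp:boundary} gives the opposite inequality.

Next we bound $b_2(Z)$. Let $\widehat Z\to Z$ be a resolution which is an isomorphism over $Z^s$. Lemma~\ref{lmm:twoform} gives a non zero morphism $T(S)\to H^2(\widehat Z;\QQ)$. It is injective because $T(S)$ is a simple Hodge structure. Since $Z$ has rational singularities, $H^2(Z;\QQ)$ is a Hodge substructure of $H^2(\widehat Z;\QQ)$ with the same $(2,0)$-part, see~\cite[Sect.~2]{bl}. Hence it contains $T(S)$. It also contains an ample class and $f^{*}c_1(\cO(1))$. These are linearly independent Hodge classes, and $T(S)$ contains no non zero Hodge class. Thus
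\[
b_2(Z)\ge(d+12)+2,
\]
and $d=9$ in Case~(b).

It remains to exclude a symplectic resolution, by which we mean a projective crepant resolution. The space $\Min_m\setminus\{0\}$ is the $\CC^{*}$-bundle over the simply connected manifold $\OGr(2,m)$ associated to a generator of $H^2(\OGr(2,m);\ZZ)\cong\ZZ$. Therefore
\begin{equation}\label{link}
\pi_1(\Min_m\setminus\{0\})=\{1\},\qquad H^2(\Min_m\setminus\{0\};\ZZ)=0.
\end{equation}
So $z_0$ has a neighborhood $\Omega$ whose smooth locus has vanishing $H^2$. Since $Z$ is terminal, a crepant resolution has exceptional locus of codimension at least $2$. The preimage of $\Omega$ would then have vanishing $H^2$ as well. This is impossible, because it contains a contracted curve, on which an ample class has positive degree.
\qed

\subsection{Proof of Theorem~\ref{thm:ten}}
Let $Z$ be the variety of Case~(a) with $d=5$. By Theorem~\ref{thm:series}, it is a terminal irreducible symplectic tenfold with $b_2(Z)\ge19$ and without symplectic resolution.

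Its singular points lie over the finitely many points listed in Proposition~\ref{prp:boundary}. For the first kind, $\ext^1(\cP',\cP)=2K^2=10$. For the second kind, $\ext^1(\cE,\cP)=2\Gamma\cdot(-2K-2\Gamma)=8$. Since $\dim Z=10$, Proposition~\ref{prp:local} gives the germs $(\CC^{10}/\pm1,0)$ and $(\Min_8,0)$ respectively. The latter occurs at $z_0$. This proves Item~(1).

Let $\Omega$ be a small contractible Stein neighborhood of a singular point $z$. Since $Z$ is Cohen-Macaulay of dimension at least $3$, we have $H^1(\Omega\setminus\{z\},\cO)=0$. So $\Pic(\Omega\setminus\{z\})$ injects into $H^2(\Omega\setminus\{z\};\ZZ)$. This group is $\ZZ/2$ for the first germ, and it is zero for the second by~\eqref{link}. Hence $Z$ is $\QQ$-factorial. This completes the proof of Item~(2).

A quotient singularity with trivial local fundamental group is smooth. Thus $z_0$ is not a quotient singularity, by~\eqref{link}. For the same reason every quasi-\'etale cover of $Z$ is \'etale over $z_0$, so it has a point of type $(\Min_8,0)$. Finally, flat deformations of a projective $\QQ$-factorial terminal symplectic variety are locally trivial~\cite{nam-def}. Hence every small deformation of $Z$ has such a point too. This proves Item~(3).
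\qed

\appendix
\section{Monodromy of the Prym varieties}\label{sec:prym}
\subsection{Statement and proof}
\begin{prp}\label{prp:prym}
Let $D$ be a very ample divisor on $Y$. For very general $C\in|D|$, the abelian variety $\Prym(\widetilde C/C)$ is simple, and it is not isogenous to any abelian variety fixed in advance.
\end{prp}
\begin{proof}
Let $\mathbb V$ be the local system of anti-invariant parts $H^1(\widetilde C;\CC)^{-}$, over the open set of smooth curves transverse to $B$. It has rank $2N\ge2$. It has no invariants, by the global invariant cycle theorem. Indeed the total space of the curves $\pi^{*}C$ is a projective bundle over $S$, and so it has $b_1=0$.

We claim that $\mathbb V$ is irreducible. Embed $Y$ in $|D|^{\vee}$. The anti-invariant summand of $\pi_{*}\CC_S[2]$ is the intermediate extension of a rank one local system on $Y\setminus B$. It is a simple, non constant perverse sheaf on $|D|^{\vee}$. The Radon transform induces an equivalence between the categories of perverse sheaves modulo constant ones, see~\cite{brylinski} or~\cite[Ch.~IV]{kw}. Combined with the decomposition theorem for direct images, this shows that the transform of our sheaf is the sum of one simple perverse sheaf and of shifts of constant sheaves. Its restriction to the above open set is a shift of $\mathbb V$. Since $\mathbb V$ has no invariants, the claim follows.

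The monodromy group is generated by the local monodromies of a general pencil in $|D|$. A special member $C$ of such a pencil either has one node away from $B$ and is transverse to $B$, or is smooth and simply tangent to $B$ at one point. In both cases $\pi^{*}C$ is nodal, so the local monodromy is unipotent. The Zariski closure of the monodromy group is therefore connected. Hence every subgroup of finite index acts irreducibly on $\mathbb V$.

If the very general Prym variety were not simple, a subgroup of finite index would preserve a non zero proper subspace. If it were isogenous to a fixed abelian variety, the period map would be constant and the monodromy group would be finite. Both conclusions contradict what we have just proved.
\end{proof}

\end{document}
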